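\documentclass[onecolumn,amsmath,amssymb,aps,notitlepage]{revtex4-1}
\usepackage{amsthm}
\newtheorem{claim}{Claim}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tot}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Avalanche Durations under Velocity-dependent Dissipation:\\ From the ABBM Model to Elastic Interfaces of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an elastic interface in a Brownian force landscape with a velocity-dependent dissipation coefficient. We prove matching upper and lower bounds on the probability that an avalanche lasts longer than $t$. They hold in every dimension and for every summable, non-negative, translation-invariant elastic kernel, and they cover both the scaling regime and the exponential cutoff. The elasticity enters only through the diagonal of its Green function. For a friction force $\dot h^N$, a single particle is known to have the tail $t^{-N/(2N-1)}$. We show that with short-range elasticity the tail is instead $t^{-2N/(3N-1)}$ in dimension one, $t^{-1}(\log t)^{1-1/N}$ in dimension two, and $t^{-1}$ in higher dimensions. These laws hold for all $N>1/2$, which is exactly the range in which avalanches stop in finite time.
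\end{abstract}

\maketitle

\section{Introduction}

A pinned elastic interface responds to a small increase of the applied force with a burst of motion, called an \textit{avalanche}. The simplest description of such bursts is the Alessandro-Beatrice-Bertotti-Montorsi (ABBM) model \cite{abbm,colaiori}, in which one particle moves through a Brownian force landscape. Coupling many such particles elastically gives the Brownian force model \cite{dlw,lw,tlw}. When the dissipation coefficient $\eta$ is constant, the total velocity of this interface obeys the one-particle equation. The duration law is then explicit and does not depend on the dimension \cite{dlw,tlw}.

Wong \cite{wong} let $\eta$ depend on the velocity in the one-particle model. He argued, with numerical support, that the duration density falls off exponentially at long times, and that at short times it behaves as $t^{-1-N/(2N-1)}$ for a friction force $\dot h^N$. He also asked whether such a one-particle equation can arise as an effective description of a microscopic model. The one-particle process is a one-dimensional diffusion, so the spectral theory of hitting times applies to it \cite{svy,cattiaux}. It has since been studied as a non-linear branching process: Li \cite{li} obtained mean extinction times and extinction criteria for power laws, and Li, Yang and Zhou \cite{lyz} gave criteria for general rates.

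For an interface with non-linear friction, the total velocity obeys no closed equation, and the link with super-Brownian motion \cite{ledoussal} is lost. We know of no earlier determination of the duration law in this case. The dynamics is a lattice porous medium or fast diffusion equation with branching noise. Related equations have been studied for existence \cite{dgg} and for extinction in finite time \cite{mp,bdr}. A dependence of dynamical exponents on the local rate law has been seen numerically in elastoplastic models \cite{fj}.

Our model is the following. The sites $x$ belong to $\mathbb Z^d$ or to a torus $(\mathbb Z/n\mathbb Z)^d$, with $d=0$ meaning a single site. The heights start at $h_x(0)=0$ and obey
\begin{equation}
\Phi(\dot h_x)=F_x(h_x)+(\Delta h)_x-k_0h_x+f_x,\qquad (\Delta h)_x=\sum_zJ(z-x)(h_z-h_x).
\label{eq:basic}
\end{equation}
Here $J(x)=J(-x)\ge0$, $\bar J=\sum_xJ(x)<\infty$, and $k_0\ge0$ is the stiffness of the driving spring. The $F_x$ are independent Brownian motions with $F_x(0)=0$ and $\E F_x(h)^2=2h$, which fixes the unit of height. The \textit{kick} $f_x\ge0$ has any profile with finite total $m=\sum_xf_x>0$. The friction force $\Phi(v)=\eta(v)v$ is an increasing bijection of $[0,\infty)$. We assume that its inverse $\psi=\Phi^{-1}$ satisfies
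\begin{equation}
\psi(\theta u)\le K\theta^\beta\psi(u)\qquad(u>0,\ \theta\ge1)
\label{eq:A}
\end{equation}
for some $K\ge1$ and $1\le\beta<2$. This holds whenever $\eta$ is non-decreasing, and for $\Phi(v)=v^N$ with $N>1/2$. The model of \cite{wong} is the case $d=0$, with $m=k_0w$ for a jump $w$ of the drive.

For $k>0$ define
\begin{equation}
g(k)=(k-\Delta)^{-1}(0,0),\qquad \tau(k)=\frac{g(k)}{k\,\psi(g(k))},
\label{eq:tau}
\end{equation}
and put $\tau(0)=\infty$. Thus $\tau(k)$ is the usual relaxation time $\eta/k$, with $\eta$ evaluated where the friction force equals $g(k)$. The \textit{duration} $T$ is the first time at which all sites are at rest.

\begin{claim}[Main Result]
\label{claim:main}
There are constants $c,C>0$, depending only on $K$ and $\beta$, such that the following hold.
\begin{enumerate}
\item For every $k>0$ with $k\ge k_0$,
\begin{equation}
c\min(1,km)\le\PP\big(T>\tau(k)\big)\le C\min(1,km).
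\label{eq:short}
\end{equation}
\item If $0<k_0m\le1$, then for every $t\ge\tau(k_0)$,
\begin{equation}
c\,k_0m\,e^{-Ct/\tau(k_0)}\le\PP(T>t)\le C\,k_0m\,e^{-ct/\tau(k_0)}.
\label{eq:long}
\end{equation}
\end{enumerate}
\end{claim}

Every positive $t<\tau(k_0)$ equals $\tau(k)$ for some $k>k_0$, so the two parts cover all times. The constants do not depend on the dimension, the system size, the kernel, the spring or the kick.

The argument is set out as a sequence of claims, each followed by its proof. Section~\ref{sec:basic} collects elementary facts. Section~\ref{sec:balance} derives two balance equations, the second of which is the main new tool. Section~\ref{sec:size} uses them to estimate the time integral of the force. Section~\ref{sec:duration} proves Claim~\ref{claim:main} and works out examples, and Section~\ref{sec:conclusion} concludes. Unless we say otherwise, $c$ and $C$ are positive, depend only on $K$ and $\beta$, and may change from line to line.

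\section{Basic Considerations}
\label{sec:basic}

We shall compare different springs, so let $k\ge0$ denote a generic stiffness and put $L=\Delta-k$. Write $y_x=\Phi(\dot h_x)$ for the local force and $v_x=\psi(y_x)$ for the local velocity. As in \cite{dlw,wong}, we define the dynamics by the It\^o form of Eq.~(\ref{eq:basic}),
\begin{equation}
\dd y_x=(Lv)_x\dd t+\sqrt{2v_x}\dd W_x,\qquad y(0)=f,
\label{eq:sde}
\end{equation}
where the $W_x$ are independent standard Brownian motions. The total force, total velocity, dissipated power and total displacement are
\[
M=\sum_xy_x,\qquad A=\sum_xv_x,\qquad D=\sum_xy_xv_x,\qquad S_t=\int_0^tA_s\dd s .
\]
The \textit{size} of the avalanche is $S=S_\infty$. By a \textit{solution} we mean a weak solution of Eq.~(\ref{eq:sde}) with continuous non-negative coordinates and $S_t<\infty$ for all $t$. Our results hold for every solution, so uniqueness is not needed.

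Conditionally on the past at a finite stopping time, the future of a solution is again a solution. This is because martingale problems are stable under regular conditioning \cite{sv}. We call this \textit{restarting}.

\begin{claim}[Total Force]
\label{claim:M}
We have $M_t=m-kS_t+\Xi_t$, where $\Xi$ is a continuous local martingale with quadratic variation $2S_t$. Both $M$ and $e^{kM}$ are supermartingales, $M$ is absorbed at $0$, and
\begin{equation}
\PP\big(\sup_tM_t\ge r\big)\le m/r,\qquad \PP(S>s)\le2m/\sqrt s .
\label{eq:max}
\end{equation}
If $k>0$, then $\E M_t=m-k\E S_t$, and in particular $\E S\le m/k$.
\end{claim}

\begin{proof}
Sum Eq.~(\ref{eq:sde}) over increasing finite sets. Since $S_t<\infty$ and $L$ is bounded on $\ell^1$, the drifts and the martingale parts converge in probability, locally uniformly in time. Also $\sum_x(Lv)_x=-kA$. This gives the decomposition of $M$.

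By It\^o's formula $e^{kM}$ is a local martingale. A non-negative local supermartingale is a supermartingale, is absorbed at $0$, and obeys the maximal inequality.

For the bound on $S$ we may assume $r:=\sqrt s>m$. Until $M$ reaches $r$, the process $M(2r-M)$ is non-negative and has drift at most $-2A$. The displacement up to that time therefore has mean at most $rm$, and $\PP(S>s)\le m/r+rm/s$.

Finally, $M+kS$ is a non-negative local martingale, so $k\E S\le m$. For $k>0$ this makes $\Xi$ a martingale bounded in $L^2$.
\end{proof}

\begin{claim}[Existence]
A solution exists. For any solution, $h_x(t)=\int_0^tv_x\dd s$ satisfies Eq.~(\ref{eq:basic}) with stiffness $k$, for independent Brownian motions $F_x$ on a possibly enlarged probability space.
\end{claim}

\begin{proof}
Set $y_x=0$ outside a finite set, and $\psi=0$ on the negative axis. The resulting finite system has continuous coefficients, and hence a weak solution up to explosion \cite{iw}. A negative coordinate would have no noise and a non-negative drift, so all coordinates stay non-negative. The truncation only adds a non-positive drift to $M$. Thus Eq.~(\ref{eq:max}) still holds, and there is no explosion.

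On $\{M\le r\}$ the coefficients are bounded and, as $J$ is summable, continuous in the product topology. As the finite set grows, the laws are therefore tight, and any limit solves the martingale problem for Eq.~(\ref{eq:sde}). The limit has $S<\infty$ by Eq.~(\ref{eq:max}) and Fatou's lemma.

The local martingales $\int\sqrt{2v_x}\dd W_x$ are orthogonal, with quadratic variations $2h_x$. By Knight's theorem \cite{iw} they equal $F_x(h_x)$ for independent Brownian motions $F_x$. Integrating Eq.~(\ref{eq:sde}) now gives Eq.~(\ref{eq:basic}).
\end{proof}

\begin{claim}[Stiffening the Spring]
\label{claim:girsanov}
Let $y$ be a solution with stiffness $k_0$ under $\PP$, and let $k\ge k_0$. Put
\begin{equation}
Z_t=\exp\Big[\frac{k-k_0}{2}(m-M_t)-\frac{k^2-k_0^2}{4}S_t\Big].
\label{eq:Z}
\end{equation}
Then $\PP^k=Z_\infty\PP$ is a probability measure under which $y$ is a solution with stiffness $k$. Moreover $\PP^k\le e^{km/2}\,\PP$.
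\end{claim}

\begin{proof}
By Claim~\ref{claim:M}, $Z$ is the stochastic exponential of $-\frac12(k-k_0)\Xi$. It is bounded by $e^{km/2}$, so it is a uniformly integrable martingale. By Girsanov's theorem, the change of measure adds $-(k-k_0)v_x$ to the drift of $y_x$.
\end{proof}

\begin{claim}[The Time Scale]
\label{claim:tau}
The function $g$ is continuous and strictly decreasing, $kg(k)$ is non-decreasing, and $1/(k+\bar J)\le g(k)\le1/k$. For $\theta\ge1$,
\begin{equation}
\tau(\theta k)\le K\theta^{-(2-\beta)}\tau(k).
\label{eq:tauscale}
\end{equation}
In particular $\tau$ is continuous, tends to $\infty$ as $k\to0$, and tends to $0$ as $k\to\infty$.
\end{claim}

\begin{proof}
By Fourier transform, $g(k)$ is the average of $1/(k+\varepsilon(q))$ over wave vectors, where $\varepsilon(q)=\sum_xJ(x)(1-\cos q\cdot x)\ge0$. This gives the statements on $g$, the lower bound by Jensen's inequality. Hence $\theta'=g(k)/g(\theta k)$ lies in $[1,\theta]$. By Eq.~(\ref{eq:A}), $\tau(\theta k)/\tau(k)\le K\theta^{-1}(\theta')^{\beta-1}\le K\theta^{\beta-2}$.
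\end{proof}

\section{Derivation of the Balance Equations}
\label{sec:balance}

In this section and the next the stiffness is $k>0$, and we write $g=g(k)$ and $\tau=\tau(k)$. Let $P_s=e^{sL}$, with kernel $p_s(x,z)$. This is the semigroup of a symmetric random walk killed at rate $k$. Put $G=(-L)^{-1}=\int_0^\infty P_s\dd s$. Symmetry, translation invariance and the Cauchy-Schwarz inequality give
\begin{equation}
p_s(x,z)\le p_s(0,0),\qquad G(x,z)\le g,\qquad \int_0^\infty\sum_xp_s(x,z)^2\dd s=\frac g2 .
\label{eq:kernel}
\end{equation}
The scalar product of $\ell^2$ is denoted by $\langle\cdot,\cdot\rangle$.

Since $S_t<\infty$, a solution is a continuous $\ell^2$-valued semimartingale. If a function $\Psi$ on $\ell^2$ has a bounded Lipschitz Hessian, It\^o's formula \cite{dz} reads
\begin{equation}
\dd\Psi=\LL\Psi\dd t+\sum_x\partial_x\Psi\,\sqrt{2v_x}\dd W_x,\qquad
\LL\Psi=\sum_x\big[(Lv)_x\,\partial_x\Psi+v_x\,\partial_x^2\Psi\big],
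\label{eq:ito}
\end{equation}
where $\partial_x=\partial/\partial y_x$. For any process $\Psi$ with a decomposition of this form, we write $\LL\Psi$ and $\partial_x\Psi$ for its coefficients. For example, $\LL M=-kA$ and $\partial_xM=1$.

\begin{claim}[Energy Balance]
\label{claim:Q}
The function $Q=\langle y,Gy\rangle$ satisfies $0\le Q\le gM^2$, $0\le\partial_xQ\le2gM$, and
\begin{equation}
\LL Q=2gA-2D.
\label{eq:Q}
\end{equation}
\end{claim}

\begin{proof}
We have $\partial_xQ=2(Gy)_x$, $\partial_x^2Q=2g$ and $LG=-1$. The bounds follow from Eq.~(\ref{eq:kernel}).
\end{proof}

Equation~(\ref{eq:Q}) is the $H^{-1}$ identity familiar from porous medium equations \cite{bdr,dgg}. It says that the mean energy dissipated per unit displacement is about $g$, whatever the friction law. For linear friction, Garc\'ia-Garc\'ia \cite{garcia} observed that the dissipated energy is a static quantity from which the dynamical exponent can be inferred.

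The energy balance suggests that moving sites feel a force of order $g$, and this leads to Eq.~(\ref{eq:tau}). However, it controls only a mean. It leaves open that most of the motion occurs at forces far below $g$, while rare fast sites account for the dissipation. To exclude this we need a balance equation that resolves the force level. For $a>0$ put
\begin{equation}
\phi(u)=a(1-e^{-u/a}),\qquad H(u)=\int_0^{|u|}\phi(r)\dd r,\qquad U_a(y)=\int_0^\infty\sum_xH\big((P_sy)_x\big)\dd s .
\end{equation}
As $a\to\infty$, $U_a$ tends to $Q/4$. Integrating along the heat flow in this way is a standard device of Littlewood-Paley theory \cite{stein}. We write $Y_s=P_sy$, and we use $0\le\phi(u)\le\min(u,a)$ for $u\ge0$.

\begin{claim}[Truncated Balance]
\label{claim:U}
We have $0\le U_a\le aM/k$, $0\le\partial_xU_a\le a/k$, and $\LL U_a=I_a-B_a$, where the gain $I_a$ and the loss $B_a$ are
\begin{equation}
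I_a=\langle v,q\rangle,\qquad q_z=\int_0^\infty\sum_xe^{-Y_s(x)/a}\,p_s(x,z)^2\dd s,\qquad B_a=\tfrac12\langle v,\phi(y)+R\rangle .
\end{equation}
Here $R$ is a function of $y$ that satisfies
\begin{equation}
0\le R_x\le2a\Big(1+\frac{2\bar J}{k}\Big),\qquad \sum_x\big(e^{R_x/2a}-1\big)\le\frac Ma .
\label{eq:R}
\end{equation}
\end{claim}

\begin{proof}
The function $H''(u)=e^{-|u|/a}$ is bounded and Lipschitz, and $P_s$ has norm at most $e^{-ks}$ on every $\ell^p$. So Eq.~(\ref{eq:ito}) applies, with $\partial_zU_a=\int_0^\infty(P_s\phi(Y_s))_z\dd s$ and $\partial_z^2U_a=q_z$. The bounds on $U_a$ and $\partial_xU_a$ follow from $\phi\le a$. Moreover
\[
\LL U_a=\langle v,q\rangle-\langle v,b\rangle,\qquad b=-\int_0^\infty LP_s\phi(Y_s)\dd s .
\]
Let $\Gamma_s=(\partial_s-L)\phi(Y_s)$. Dropping the index $s$, we have
\[
\Gamma(x)=\sum_zJ(z-x)\big[\phi'(Y_x)(Y_z-Y_x)-\phi(Y_z)+\phi(Y_x)\big]+k\big[\phi(Y_x)-Y_x\phi'(Y_x)\big].
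\]
This is non-negative, because $\phi$ is concave and $\phi(0)=0$. Integrating the identity $\partial_s[P_s\phi(Y_s)]=2LP_s\phi(Y_s)+P_s\Gamma_s$ over $s$ gives
\[
2b=\phi(y)+R,\qquad R:=\int_0^\infty P_s\Gamma_s\dd s\ge0 .
\]
As $L$ has norm at most $k+2\bar J$ on $\ell^\infty$, we obtain $R\le2b\le2a(k+2\bar J)/k$.

For the exponential bound we need two properties of $\Gamma$. Duhamel's formula gives the first, and summing the definition of $\Gamma$ over $x$ gives the second:
\begin{align}
\int_0^sP_{s-r}\Gamma_r\dd r&=\phi(Y_s)-P_s\phi(y)\le a,\label{eq:G1}\\
\int_0^\infty\sum_x\Gamma_s(x)\dd s&=-\sum_x\phi(y_x)+k\int_0^\infty\sum_x\phi(Y_s(x))\dd s\le M.\label{eq:G2}
\end{align}
We now use the moment argument of Khas'minskii \cite{khas}. If $\xi$ is the killed walk started at $x$, then $R_x$ is the mean of $\int\Gamma_s(\xi_s)\dd s$, taken over the lifetime of the walk. By Jensen's inequality and $\sum_xp_s(x,x_1)\le1$,
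\[
\sum_xR_x^n\le n!\int_{s_1<\dots<s_n}\ \sum_{x_1,\dots,x_n}\Gamma_{s_1}(x_1)\prod_{i=2}^np_{s_i-s_{i-1}}(x_{i-1},x_i)\,\Gamma_{s_i}(x_i)\dd s_1\cdots\dd s_n .
\]
Integrate out $(s_1,x_1),\dots,(s_{n-1},x_{n-1})$ in this order. By symmetry of $p$ and Eq.~(\ref{eq:G1}), each step contributes at most $a$. By Eq.~(\ref{eq:G2}), the last pair contributes at most $M$. Hence $\sum_xR_x^n\le n!\,a^{n-1}M$ for all $n\ge1$. Summing the exponential series proves Eq.~(\ref{eq:R}).
\end{proof}

It remains to compare the gain and the loss with $M$, $A$ and $D$. For $\ell>0$, let $M^{(\ell)}$ be the sum of those $y_x$ that lie in $(\ell/2,\ell]$.

\begin{claim}[The Gain]
For all $a,\ell>0$ we have $0\le I_a\le gA/2$ and
\begin{align}
I_a&\ge\frac g2A-\frac gaD,\label{eq:gain1}\\
M^{(\ell)}&\le\frac{2\ell}{a}M+\frac{2\ell}{g\,\psi(\ell/2)}\,I_a.\label{eq:gain2}
\end{align}
\end{claim}

\begin{proof}
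The kernel $\Pi=g^{-1}\int_0^\infty p_s(0,0)P_{2s}\dd s$ is symmetric and non-negative, with row sums at most $1$. From $1-u/a\le e^{-u/a}\le1$ and Eq.~(\ref{eq:kernel}),
\begin{equation}
0\le q_z\le\frac g2,\qquad q_z\ge\frac g2-\frac ga(\Pi y)_z .
\label{eq:q}
\end{equation}
Since $\psi$ is increasing, $v_xy_z+v_zy_x\le v_xy_x+v_zy_z$. Summing against $\Pi$ gives $\langle v,\Pi y\rangle\le D$, and Eq.~(\ref{eq:gain1}) follows.

On the set $E=\{x:\ell/2<y_x\le\ell\}$ we have $v_x\ge\psi(\ell/2)y_x/\ell$. Also $\sum_{x\in E}y_x(\Pi y)_x\le\ell M$. Therefore
\[
I_a\ge\frac{\psi(\ell/2)}{\ell}\sum_{x\in E}y_xq_x\ge\frac{g\,\psi(\ell/2)}{\ell}\Big(\frac12M^{(\ell)}-\frac\ell aM\Big),
\]
which is Eq.~(\ref{eq:gain2}).
\end{proof}

\begin{claim}[The Loss]
\label{claim:loss}
For all $a>0$ and $\lambda\ge0$,
\begin{align}
B_a&\le(1+\lambda)\frac ag\,(gA+D)+192Ke^{-\lambda/4}\psi(g)M,\label{eq:loss1}\\
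B_{8g}&\le\frac{D}{16}+C\psi(g)M.\label{eq:loss2}
\end{align}
\end{claim}

\begin{proof}
Fix $\delta>0$. The sites with $R_x\le\lambda a$ contribute at most $\lambda aA$ to $\langle v,R\rangle$. The sites with $R_x\le\delta y_x$ contribute at most $\delta D$. At any other site $u_x:=R_x/a$ exceeds $\lambda$, and Eq.~(\ref{eq:A}) gives
\[
v_xR_x\le R_x\,\psi(R_x/\delta)\le K\psi(g)R_x\Big[1+\Big(\frac{R_x}{\delta g}\Big)^2\Big]\le K\psi(g)\Big[1+\Big(\frac{a}{\delta g}\Big)^2\Big]a\,(u_x+u_x^3).
\]
Now $u+u^3\le384\sinh(u/4)=192e^{-u/4}(e^{u/2}-1)$. By Eq.~(\ref{eq:R}),
\begin{equation}
\langle v,R\rangle\le\lambda aA+\delta D+192K\Big[1+\Big(\frac{a}{\delta g}\Big)^2\Big]e^{-\lambda/4}\psi(g)M.
\label{eq:vR}
\end{equation}
Taking $\delta=a/g$ and using $\langle v,\phi(y)\rangle\le aA$ proves Eq.~(\ref{eq:loss1}).

Next take $a=8g$, $\lambda=0$ and $\delta=1/16$. Then Eq.~(\ref{eq:vR}) gives $\langle v,R\rangle\le D/16+C\psi(g)M$. The same bound holds for $\langle v,\phi(y)\rangle$. Indeed, $\phi(y_x)\le y_x/16$ if $y_x\ge128g$, and $v_x\phi(y_x)\le\psi(128g)y_x$ otherwise. This proves Eq.~(\ref{eq:loss2}).
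\end{proof}

\section{Mean Size and Mean Impulse}
\label{sec:size}

We call $\int_0^\infty M_t\dd t$ the \textit{impulse} of the avalanche. To estimate it, we add up the truncated balances over all force levels below $g$.

\begin{claim}[A Lyapunov Function]
\label{claim:X}
There is a function $X$ of the configuration such that, along every solution,
\begin{equation}
\LL X\le-\frac M\tau,\qquad 2M+kM^2\le X\le CM(1+kM),\qquad|\partial_xX|\le C(1+kM).
\end{equation}
\end{claim}

\begin{proof}
For $j\ge0$ put
\[
\ell_j=2^{-j}g,\qquad a_j=16(j+1)^2\ell_j,\qquad w_j=8K\,2^{(\beta-1)j},\qquad\lambda_j=\lambda_0+8j .
\]
By Eq.~(\ref{eq:A}), $\psi(g)\le4K2^{\beta j}\psi(\ell_j/2)$. So Eq.~(\ref{eq:gain2}) gives
\[
\psi(g)M^{(\ell_j)}\le\frac{\psi(g)M}{8(j+1)^2}+w_jI_{a_j}.
\]
The sites with $y_x>g$ contribute at most $D$ to $\psi(g)M$. Summing over $j$ and using $\pi^2/48<1/4$, we find
\begin{equation}
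\tfrac34\psi(g)M\le D+\sum_jw_jI_{a_j}.
\label{eq:sumI}
\end{equation}
Choose $\lambda_0$, depending only on $K$, so large that $192K\sum_jw_je^{-\lambda_j/4}\le1/4$. Because $\beta<2$, the constant
\[
C_1=1+\sum_jw_j(1+\lambda_j)\frac{a_j}{g}=1+128K\sum_j(1+\lambda_j)(j+1)^2\,2^{-(2-\beta)j}
\]
is finite. By Eq.~(\ref{eq:loss1}),
\begin{equation}
\sum_jw_jB_{a_j}\le(C_1-1)(gA+D)+\tfrac14\psi(g)M.
\label{eq:sumB}
\end{equation}

Let $U=\sum_jw_jU_{a_j}$. By Claim~\ref{claim:U}, $0\le U\le C_1gM/k$ and $0\le\sum_jw_j\partial_xU_{a_j}\le C_1g/k$. We may sum It\^o's formula term by term, for the following reasons. The values converge locally uniformly in time. The martingale parts converge in $L^2$, since $\E S<\infty$. The time integrals of the losses converge by Eq.~(\ref{eq:sumB}) and $D\le MA$. The time integrals of the gains, whose terms are non-negative, must then converge too.

Thus $\LL U=\sum_jw_j(I_{a_j}-B_{a_j})$. Equations~(\ref{eq:sumI}), (\ref{eq:sumB}) and (\ref{eq:Q}) now yield
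\[
\psi(g)M\le2\LL U+2C_1(gA+D)=\LL(2U-C_1Q)+4C_1gA .
\]
Multiply by $k/g$, and recall that $k\psi(g)/g=1/\tau$ and $\LL M=-kA$. Since $\LL(2M+kM^2)=-2k^2MA\le0$, the function
\[
X=\frac kg\,(C_1Q-2U)+4C_1M+2M+kM^2
\]
satisfies $\LL X\le-M/\tau$. The bounds on $X$ and $\partial_xX$ follow from those on $Q$ and $U$.
\end{proof}

For a non-negative process $V$, write $\tot V=\E\int_0^\infty V_t\dd t$.

\begin{claim}[Mean Size and Impulse]
\label{claim:impulse}
For every kick, $\E S=m/k$ and $\tot M\le C\tau m(1+km)$. If $km\le1$, then also $\tot M\ge c_1\tau m$, where $c_1>0$ depends only on $K$ and $\beta$.
\end{claim}

\begin{proof}
The process $X_t+\tau^{-1}\int_0^tM_s\dd s$ is a non-negative local supermartingale. Hence $\tot M\le\tau X_0$, which is the upper bound. The function $\E M_t$ is non-increasing and integrable, so it tends to $0$. Claim~\ref{claim:M} then gives $\tot A=\E S=m/k$.

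Now let $km\le1$. By Eq.~(\ref{eq:Q}), localisation and $Q\ge0$,
\[
\tot D\le g\tot A+\tfrac12Q(f)\le\tfrac32\,gm/k .
\]
Take $a=8g$. The martingale part of $U_a$ is bounded in $L^2$, and $\E U_a(y(t))\le(a/k)\E M_t\to0$. As $U_a(f)\ge0$, the truncated balance gives $\tot{I_a}\le\tot{B_a}$. By Eqs.~(\ref{eq:gain1}) and (\ref{eq:loss2}),
\[
\frac{gm}{2k}-\frac18\tot D\le\frac1{16}\tot D+C\psi(g)\tot M .
\]
Therefore $C\psi(g)\tot M\ge\frac7{32}\,gm/k$, which is the lower bound.
\end{proof}

\section{Duration Distribution After a Kick}
\label{sec:duration}

From now on $\PP$ describes a solution with stiffness $k_0\ge0$. For $k>0$, let $T_k^-$ be the total time during which $0<M\le1/k$, and $T_k^+$ the total time during which $M>1/k$. Since $M$ is absorbed at $0$, we have $T=T_k^-+T_k^+$. The following estimate is needed in both time regimes.

\begin{claim}[Time Spent at Small Force]
\label{claim:small}
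If $k>0$, $k\ge k_0$ and $t\ge\tau(k)/2$, then $\PP(T_k^->t)\le Ckm\,e^{-ct/\tau(k)}$.
\end{claim}

\begin{proof}
Let $O_k$ be the total time during which $1/(2k)<M\le1/k$. Suppose first that $km\le1$. Since $O_k\le2k\int_0^\infty M_t\dd t$, Claim~\ref{claim:impulse} shows that the mean of $O_k$ under $\PP^k$ is at most $C_2\tau(k)$, with $C_2=C_2(K,\beta)$. Put $t_*=2C_2\tau(k)$. By Claim~\ref{claim:girsanov} and Markov's inequality,
\begin{equation}
\PP(O_k<t_*)\ge e^{-1/2}\,\PP^k(O_k<t_*)\ge\tfrac12e^{-1/2}>\tfrac14 .
\label{eq:quarter}
\end{equation}

For a general kick, $M$ enters $[1/(2k),1/k]$ with probability at most $2km$, by Eq.~(\ref{eq:max}). Restart at the entrance time, and again whenever the accumulated occupation time reaches a multiple of $t_*$. At each of these times $M\le1/k$, so Eq.~(\ref{eq:quarter}) applies. Hence, for all $t\ge0$,
\begin{equation}
\PP(O_k>t)\le2km\,(3/4)^{\lfloor t/t_*\rfloor}\le Ckm\,e^{-ct/\tau(k)} .
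\label{eq:O}
\end{equation}

We have $T_k^-=\sum_{i\ge0}O_{2^ik}$. Put $\gamma=1-\beta/2>0$. If $T_k^->t$, then $O_{2^ik}>(1-2^{-\gamma})2^{-\gamma i}t$ for some $i$. By Eq.~(\ref{eq:tauscale}), $\tau(2^ik)\le K2^{-2\gamma i}\tau(k)$. Applying Eq.~(\ref{eq:O}) with $2^ik$ in place of $k$ gives
\[
\PP(T_k^->t)\le Ckm\sum_{i\ge0}2^i\exp\big(-c\,2^{\gamma i}u\big),\qquad u=t/\tau(k).
\]
For $u\ge1/2$ we have $2^{\gamma i}u\ge u/2+2^{\gamma i}/4$, and the claim follows.
\end{proof}

\subsection{Long-time Behaviour}

In this subsection $k=k_0>0$ and $\tau=\tau(k)$. The next two claims prove Eq.~(\ref{eq:long}).

\begin{claim}[Upper Bound]
\label{claim:upper}
If $km\le1$ and $t\ge\tau$, then $\PP(T>t)\le Ckm\,e^{-ct/\tau}$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:small}, it is enough to bound $\PP(T_k^+>t/2)$. With $X$ from Claim~\ref{claim:X}, we have $1+kM\le\sqrt{1+kX}\le C(1+kM)$. Let $\Psi=\sqrt{1+kX}-1+kM\ge0$. Concavity of the square root gives
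\[
\LL\Psi\le-\frac{c_2}{\tau}\mathbf 1_{\{kM>1\}}-k^2A,\qquad|\partial_x\Psi|\le C_3k,\qquad\Psi_0\le Ckm ,
\]
where $c_2$ and $C_3$ depend only on $K$ and $\beta$. Take $\alpha=C_3^{-2}$ and consider
\[
\exp\Big[\alpha\Psi_t+\frac{\alpha c_2}{\tau}\int_0^t\mathbf 1_{\{kM_s>1\}}\dd s\Big].
\]
Its drift is at most its value times $(-\alpha+\alpha^2C_3^2)k^2A=0$, so it is a supermartingale. It follows that $\E[e^{cT_k^+/\tau}-1]\le e^{Ckm}-1\le Ckm$. By Markov's inequality, $\PP(T_k^+>t/2)\le Ckm/(e^{ct/2\tau}-1)$, which is the required bound for $t\ge\tau$.
\end{proof}

\begin{claim}[Lower Bound]
\label{claim:lower}
For every kick and every $t\ge0$, we have $\PP(T>t)\ge c\min(1,km)\,e^{-Ct/\tau}$.
\end{claim}

\begin{proof}
Put $t_1=c_1\tau/2$, and suppose first that $km\le1$. As $\E M_t\le m$, the lower bound in Claim~\ref{claim:impulse} gives $\E\int_{t_1}^\infty M_t\dd t\ge c_1\tau m/2$. Restart at $t_1$ and apply the upper bound of the same claim. With $\zeta=kM_{t_1}$, this gives $\E[\zeta+\zeta^2]\ge ckm$.

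By Claim~\ref{claim:M}, $\E[e^\zeta-1]\le e^{km}-1\le2km$. Also $(\zeta+\zeta^2)^2\le C\min(1,\zeta)(e^\zeta-1)$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}
\E\min(1,kM_{t_1})\ge c_3\min(1,km)
\label{eq:step}
\end{equation}
for some $c_3=c_3(K,\beta)\in(0,1)$.

Equation~(\ref{eq:step}) also holds for $km>1$. To see this, let $\rho$ be the first time at which $kM=1$. If $\rho>t_1$, the minimum on the left equals $1$. If $\rho\le t_1$, we use that $\min(1,kM)$ is a supermartingale. Given the past at $\rho$, its mean at time $t_1$ is at least its mean at time $\rho+t_1$, and the latter is at least $c_3$.

Restarting at multiples of $t_1$ now gives $\PP(T>jt_1)\ge\E\min(1,kM_{jt_1})\ge c_3^j\min(1,km)$. Take $j=\lceil t/t_1\rceil$.
\end{proof}

\subsection{Short-time Behaviour}

Here ``short'' means shorter than $\tau(k_0)$. For $k_0=0$ this includes all times.

\begin{claim}
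Equation~(\ref{eq:short}) holds for all $k>0$ with $k\ge k_0$.
\end{claim}

\begin{proof}
By Eq.~(\ref{eq:max}) and Claim~\ref{claim:small},
\[
\PP(T>\tau(k))\le\PP(T_k^+>0)+\PP(T_k^->\tau(k))\le Ckm .
\]
For $km\le1$, Claims~\ref{claim:girsanov} and~\ref{claim:lower} give $\PP(T>\tau(k))\ge e^{-1/2}\,\PP^k(T>\tau(k))\ge ckm$. For $km>1$, restart when $M$ first equals $1/k$. If this never happens, then $T=\infty$.
\end{proof}

This completes the proof of Claim~\ref{claim:main}. In particular $T<\infty$ almost surely, by restarting once $M\le1/k_0$ if the kick is larger than that. The same estimates relate the size of an avalanche to its duration.

\begin{claim}[Size of Long Avalanches]
\label{claim:ST}
If $k>0$, $k\ge k_0$ and $km\le\epsilon\le1$, then
\[
\PP\big(\epsilon^2\le k^2S\le\epsilon^{-2}\ \big|\ T>\tau(k)\big)\ge1-C\epsilon .
\]
\end{claim}

\begin{proof}
By Eq.~(\ref{eq:max}), $\PP(k^2S>\epsilon^{-2})\le2\epsilon km$. Put $k'=k/\epsilon$. By Eq.~(\ref{eq:tauscale}), $\tau(k)/\tau(k')\ge\epsilon^{\beta-2}/K$. We may assume that the right side is at least $1$, since otherwise the claim is trivial for large $C$.

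On $\{k^2S<\epsilon^2\}$, the density of $\PP^{k'}$ is at least $e^{-1/4}$, by Eq.~(\ref{eq:Z}) and $M_\infty=0$. So Claim~\ref{claim:upper} gives
\[
\PP\big(k^2S<\epsilon^2,\ T>\tau(k)\big)\le e^{1/4}\,\PP^{k'}(T>\tau(k))\le C\,\frac{km}{\epsilon}\exp(-c\,\epsilon^{\beta-2})\le C\epsilon km .
\]
Divide both bounds by $\PP(T>\tau(k))\ge ckm$.
\end{proof}

We next examine how much of assumption~(\ref{eq:A}) is needed.

\begin{claim}[Range of Validity]
\label{claim:range}
\leavevmode
\begin{enumerate}
\item Let $k_0>0$, and suppose that Eq.~(\ref{eq:A}) holds only for $\theta u\le u_0$, with some $u_0>0$. Then Claim~\ref{claim:main} remains true, with constants depending on $\Phi$, $\bar J$ and $k_0$.
\item If $\Phi(v)=v^N$ with $0<N\le1/2$, then $T=\infty$ almost surely.
\end{enumerate}
\end{claim}

\begin{proof}
After enlarging $K$, Eq.~(\ref{eq:A}) holds on any given bounded range of arguments. The proof of Claim~\ref{claim:main} involves only stiffnesses $k\ge k_0$. It uses Eq.~(\ref{eq:A}) at arguments up to $128g(k)$, and at the arguments $R_x/\delta$ in Claim~\ref{claim:loss}, where $a/\delta\le128g(k)$. By Eq.~(\ref{eq:R}), all of these are at most $256(1+2\bar J/k_0)/k_0$. This proves the first part.

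In the second part $A\le M^{1/N}$ with $1/N\ge2$. Since $M$ has bounded paths, $A/M^2$ and $A/M$ are bounded on $[0,T)$. The process $\log M$ has drift $-k_0A/M-A/M^2$ and quadratic variation rate $2A/M^2$. It therefore cannot reach $-\infty$ in finite time.
\end{proof}

For $d=0$ the second part is contained in \cite{li}. The first part covers the logarithmic law $\Phi(v)=\log(1+v)$ simulated in \cite{wong}. The other three laws simulated there have non-decreasing $\eta$ and satisfy Eq.~(\ref{eq:A}) as it stands.

\subsection{Examples}

Take $\Phi(v)=v^N$ with $N>1/2$, so that $\tau(k)=k^{-1}g(k)^{1-1/N}$. Let $k_0=0$ and $m\le1$. For $k_0>0$ the same formulas hold up to the time $\tau(k_0)$. The sign $\asymp$ means that the ratio of the two sides is bounded above and below by positive constants.

\begin{enumerate}
\item \textit{One particle.} Here $g=1/k$, and $\PP(T>t)\asymp\min(1,mt^{-N/(2N-1)})$ for all $t>0$. This is the integrated form of the power law in \cite{wong}. By Claim~\ref{claim:tau}, every interface follows it for $t\le1$, with constants depending on $N$ and $\bar J$.

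\item \textit{An infinite interface.} Suppose that $\varepsilon(q)\asymp|q|^\mu$ on $[-\pi,\pi]^d$. Nearest-neighbour elasticity has $\mu=2$. The kernel $J(x)\asymp|x|^{-2}$ of a crack front or contact line has $d=\mu=1$. For small $k$, the Fourier integral gives $g\asymp k^{d/\mu-1}$ if $d<\mu$, $g\asymp\log(1/k)$ if $d=\mu$, and $g\asymp1$ if $d>\mu$. Solving $\tau(k)=t$, we obtain for $t\ge2$, with constants depending on $N$ and $J$,
\begin{equation}
\PP(T>t)\asymp
\begin{cases}
m\,t^{-N\mu/[N\mu+(N-1)(\mu-d)]},&d<\mu,\\[2pt]
m\,t^{-1}(\log t)^{1-1/N},&d=\mu,\\[2pt]
m\,t^{-1},&d>\mu.
\end{cases}
\end{equation}
The last line holds for every friction law satisfying Eq.~(\ref{eq:A}). For the short-range line the exponent is $2N/(3N-1)$. Quadratic drag thus gives $4/5$, against $2/3$ for one particle and $1$ for linear friction. By Claim~\ref{claim:ST}, an avalanche on this line that outlasts a large time $t$ typically has size of order $t^{4N/(3N-1)}$.

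\item \textit{A fully connected system.} For $n$ sites with $J=1/n$, we have $g=1/(nk)+(1-1/n)/(1+k)$. Uniformly in $n$, this gives $\PP(T>t)\asymp m/t$ for $1\le t\le n$, and $\PP(T>t)\asymp(m/n)(t/n)^{-N/(2N-1)}$ for $t\ge n$. The one-particle exponent returns only as a finite-size effect.
\end{enumerate}

In each example, the durations are those of a single particle with a different friction law. This is a general fact.

\begin{claim}[Effective One-particle Model]
\label{claim:eff}
For any interface, define
\begin{equation}
\psi_{\rm eff}(u)=\frac{u}{g(1/u)}\,\psi\big(g(1/u)\big),\qquad\psi_{\rm eff}(0)=0.
\end{equation}
Then $\psi_{\rm eff}$ is an increasing bijection of $[0,\infty)$ and satisfies Eq.~(\ref{eq:A}) with the same $K$ and $\beta$. The one-particle model with friction force $\psi_{\rm eff}^{-1}$ has the same function $\tau$ as the interface, and hence obeys the same bounds~(\ref{eq:short}) and~(\ref{eq:long}).
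\end{claim}

\begin{proof}
By Claim~\ref{claim:tau}, the factor $u/g(1/u)$ is continuous and non-decreasing, and lies in $[1,1+\bar Ju]$. The factor $\psi(g(1/u))$ increases continuously and strictly from $0$. At least one of the two is unbounded, so $\psi_{\rm eff}$ is a bijection. With $\theta'=g(1/(\theta u))/g(1/u)\in[1,\theta]$, we have $\psi_{\rm eff}(\theta u)/\psi_{\rm eff}(u)\le K\theta(\theta')^{\beta-1}\le K\theta^\beta$. For one particle, Eq.~(\ref{eq:tau}) gives the time scale $k^{-2}/\psi_{\rm eff}(1/k)$, which equals $\tau(k)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that avalanche durations in a Brownian force landscape are governed by the single time scale $\tau(k)=g(k)/[k\,\Phi^{-1}(g(k))]$. The friction law can change the exponent of long avalanches only when $g(k)$ diverges as $k\to0$, that is, when the random walk generated by the elasticity is recurrent. At the level of duration tails, Claim~\ref{claim:eff} answers the question raised in \cite{wong}: a one-particle model with non-linear friction does describe the interface, but its friction law is renormalised. With short-range elasticity, the power $N$ at large force becomes $2N/(N+1)$ for a line and $1$ for $d\ge3$.

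Our bounds concern the tail of the distribution, not its density, and they fix the amplitude and the cutoff rate only up to constant factors. For one particle, spectral methods give finer information \cite{svy,cattiaux}. For an interface with $k_0=0$, we do not know whether $\PP(T>\tau(k))/(km)$ converges as $k\to0$. Velocity-weakening friction, for which $\Phi$ is not monotone, also remains open.

\end{document}
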